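# A necessary and sufficient condition for the shielding of breathers in the focusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which deterministic gases of breathers of the focusing nonlinear Schrödinger equation reduce to finitely many breathers. For an arbitrary spectral measure with compact support off the continuous spectrum, this happens if and only if its Cauchy transform is rational, and if and only if the solution has a limit as $x\to+\infty$ at one instant. Every other gas deviates from the background, arbitrarily far out, by an explicit amount that depends only on the support. This turns the sufficient condition of Falqui, Grava and Puntini [1] into a complete criterion, with no "theta" condition. We also show that a gas of Akhmediev breathers with integrable density tends to the background at both spatial infinities, although it was expected to be step-like oscillatory.

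## 1 Introduction

Soliton gases were introduced by Zakharov [2], and their spectral theory for the focusing nonlinear Schrödinger (FNLS) equation was developed by El and Tovbis [3]. Deterministic gases are obtained by letting the number of poles in a Riemann–Hilbert problem tend to infinity [4]. Bertola, Grava and Orsatti [5] discovered that poles filling a disk can produce a single soliton, an effect they called *shielding*. For an ellipse they found step-like oscillatory data instead [6].

Falqui, Grava and Puntini [1] proved shielding for breathers. Their poles fill a domain $|(z-d_0)^n-d_1|<\rho$, symmetric about the imaginary axis, with density $n(\bar z-\bar d_0)^{n-1}r(z)$ and $r$ analytic. The gas is then an $n$-breather solution. Weng, Zhang, Malomed and Yan [7] treated the same family, including off-axis domains, with the theta condition as a hypothesis. They also reduced the ellipse to a segment. Related reductions are known for the modified KdV [8] and derivative NLS [9] equations.

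These works evaluate a contour integral for special data, and so give sufficient conditions. We are not aware of a converse. Three questions are left open in [1]: the behaviour of a general gas, the case of unequal phases at $x=\pm\infty$, and the gas of Akhmediev breathers.

Our main result, Theorem 2, characterizes shielding both by the spectral data and by the wave. It shows that shielding is the only way in which a gas with spectrum off the unit circle can be localized. The main step is to prove that a column of the Riemann–Hilbert solution is the Weyl solution at $+\infty$. For this we adapt the Phragmén–Lindelöf argument in Bennewitz's proof of the local Borg–Marchenko theorem [10]; see [11] for the Weyl theory of the focusing Zakharov–Shabat system. A wave close to the background then forces the Cauchy transform to continue meromorphically through the support of the gas.

The paper is organized as follows.

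- Section 2 recalls the inverse problem for $N$ breathers.
- Section 3 constructs the gas for arbitrary data, proves the criterion, treats the Akhmediev gas and gives examples.
- Section 4 lists what remains open. Two appendices contain the proofs of the auxiliary statements.

## 2 The inverse problem for breathers

The FNLS equation on the unit background,
$$i\psi_t+\psi_{xx}+2(|\psi|^2-1)\psi=0,\tag{1}$$
is the compatibility condition of $f_x=Xf$ and $f_t=Tf$, where
$$X=ik\sigma_3+\Psi,\qquad T=-2kX+i\sigma_3(\Psi_x+|\psi|^2-1),\qquad \Psi=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}.$$
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Following [12], put
$$k=\tfrac12(z-z^{-1}),\qquad \lambda=\tfrac12(z+z^{-1}),\qquad\theta=\lambda(x-2kt),\qquad E=\mathbb I+\tfrac iz\sigma_1 .$$
For $\psi\equiv1$ we write $X_0,T_0,\Psi_0$, and $\Phi_0=Ee^{i\theta\sigma_3}$ solves both equations. The domain
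$$D=\{\operatorname{Im}z>0,\ |z|>1\}$$
is mapped conformally onto $\mathbb C^+$ by $\lambda$, and onto $\mathbb C^+\setminus(0,i]$ by $k$. The columns of a matrix $M$ are denoted by $M_1,M_2$, and the complex conjugate of a set $K$ by $K^*$.

All our matrices satisfy
$$M(z)=\sigma_2\overline{M(\bar z)}\sigma_2=\tfrac iz M(-1/z)\sigma_1,\qquad M(z)=\mathbb I+M^{(1)}z^{-1}+O(z^{-2})\quad(z\to\infty).\tag{2}$$

**Riemann–Hilbert problem I ($N$ breathers [12, 1]).** Given $\zeta_j\in D$ and $C_j\ne0$, find a rational $M$ satisfying (2), with simple poles only at $0$, $\zeta_j$, $-1/\zeta_j$ and their conjugates, such that $M_2$ is regular at $\zeta_j$ and
$$\operatorname{Res}_{\zeta_j}M_1=C_je^{-2i\theta(\zeta_j)}M_2(\zeta_j).$$

The $N$-breather solution is
$$\psi=-iM^{(1)}_{12}.\tag{3}$$
Points of $D$ give Kuznetsov–Ma and Tajiri–Watanabe breathers. Points on the unit circle give Akhmediev breathers. The residue conditions say that $M_1-e^{-2i\theta}RM_2$ is regular at each $\zeta_j$, where $R=\sum_j C_j/(z-\zeta_j)$. We take this as the definition for general $R$.

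## 3 Gas of breathers and the shielding criterion

### 3.1 Gases with arbitrary spectral data

Call a compact set $K\subset\{\operatorname{Im}z>0,\ |z|\ge1\}$ *admissible* if its complement is connected and $K\cap(-1/K)=\emptyset$. Any compact subset of $D$ becomes admissible when its holes are filled.

A *datum* on $K$ is a function $R$ holomorphic on $\mathbb C\setminus K$ and vanishing at infinity. The main example is the Cauchy transform of a complex measure on $K$,
$$R_\mu(z)=\int\frac{d\mu(w)}{z-w}.$$

**Riemann–Hilbert problem II (gas).** Find $M$ satisfying (2), holomorphic outside $0$, $K$, $-1/K$ and their conjugates, such that $M_2$ and $M_1-e^{-2i\theta}RM_2$ extend holomorphically across $K$.

We denote the function (3) by $\psi_R$, or by $\psi_\mu$ when $R=R_\mu$.

It is convenient to divide out the background and work in the $k$-plane, much as in [13]. Choose a small neighbourhood $U$ of $K$ that is a finite union of smooth Jordan domains with disjoint closures in $\mathbb C^+$. We take it so small that $k$ is injective near its closure, and set $\Gamma=k(\partial U)$.

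By (2), $m=ME^{-1}$ is invariant under $z\mapsto-1/z$, so it is a function of $k$. It is regular at $k=\pm i$, because $M(\pm i)(\mathbb I\mp\sigma_1)=0$. Inside $\Gamma$ we redefine it as $M(\mathbb I-e^{-2i\theta}R\sigma_-)E^{-1}$, and inside $\Gamma^*$ by symmetry. Problem II is then equivalent to the following problem with
$$V=\mathbb I-g\,E\sigma_-E^{-1},\qquad g=e^{-2i\theta}R.\tag{4}$$

**Riemann–Hilbert problem III.** Given $V$ holomorphic near $\Gamma$ with $\det V=1$, find $m$ holomorphic off $\Gamma\cup\Gamma^*$ such that $m(k)=\sigma_2\overline{m(\bar k)}\sigma_2$, $m=\mathbb I+m^{(1)}/k+O(k^{-2})$ at infinity, and $m_{\rm in}=m_{\rm out}V$ on $\Gamma$.

**Lemma 1.** *Problem III has a unique solution, and $\det m=1$. The coefficient $m^{(1)}$ is a locally Lipschitz function of $V$ in the supremum norm.*

We have $M^{(1)}=2m^{(1)}+i\sigma_1$. Hence $\psi_R(x,t)=q[e^{-2i\theta}R]$, where $q[g]=1-2im^{(1)}_{12}$ is a continuous functional of $g|_{\partial U}$ with $q[0]=1$.

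Adding to $g$ a function holomorphic on the closure of $U$ changes $m$ only inside the contours. Therefore
$$\psi_\mu(x,t)=q[R_{\mu_{x,t}}],\qquad \mu_{x,t}=e^{-2i\theta(\cdot\,;x,t)}\mu .\tag{5}$$

**Theorem 1.** *Let $R$ be a datum on an admissible set $K$.*

1. *Problem II has a unique solution. The function $\psi_R$ is a real-analytic solution of (1) on $\mathbb R^2$. The matrix $\Phi=Me^{i\theta\sigma_3}$ solves the Lax pair, $\det\Phi=1+z^{-2}$, and $\partial_xM^{(1)}_{11}=i(|\psi_R|^2-1)$.*
2. *If $R_N\to R$ locally uniformly off $K$, then $\psi_{R_N}\to\psi_R$ locally uniformly.*
3. *If $R'$ is another datum on $K$ and $\psi_R(\cdot,t)=\psi_{R'}(\cdot,t)$ for one $t$, then $R=R'$.*

Lemma 1 and Theorem 1 are proved in Appendix A.

By part 2, $\psi_\mu$ is the limit of the $N$-breather solutions whenever $\sum_jC_j\delta_{\zeta_j}\to\mu$ weakly on $K$. In particular, the gas of [1] with domain $\mathcal D$ and density $\beta$ is $\psi_\mu$ with $d\mu=\beta\,d^2w/\pi$ on $\mathcal D$.

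If $K\subset D$, we may take the closure of $U$ inside $D$. Then $g\to0$ as $x\to-\infty$, so $m^{(1)}\to0$ and $\psi_R\to1$ exponentially.

### 3.2 Rational data

By an *$n$-breather solution* we mean $\psi_P$, where $P$ is rational of degree $n\ge0$, vanishes at infinity and has its poles in $D$. For simple poles this is the solution of Problem I. Multiple poles give the higher-order breathers, which arise when simple poles merge. A gas is *shielded* if it is an $n$-breather solution for some $n$.

The next statement is known for simple poles [12]. We prove it for all orders by the usual reversal of triangularity [14].

**Proposition 1.** *Let $P$ have poles $\zeta_j\in D$ of orders $n_j$. For every $t$,*
$$\lim_{x\to+\infty}\psi_P=\exp\Big(-4i\sum_j n_j\arg\zeta_j\Big),\qquad \int_{\mathbb R}(|\psi_P|^2-1)\,dx=4\sum_jn_j\operatorname{Im}\lambda(\zeta_j).\tag{6}$$

*Proof.* Take $K=\{\zeta_j\}$, and let $U$ consist of small disks on whose closures $P$ has no zeros. Put
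$$a(z)=\prod_j\left[\frac{(z-\zeta_j)(z+1/\bar\zeta_j)}{(z-\bar\zeta_j)(z+1/\zeta_j)}\right]^{n_j},\qquad \alpha^2=a(0)=e^{4i\sum n_j\arg\zeta_j}.$$
Since $\overline{a(\bar z)}=1/a(z)$ and $a(-1/z)=a(0)/a(z)$, the matrix $\widetilde M=\alpha^{\sigma_3}Ma^{\sigma_3}\alpha^{-\sigma_3}$ satisfies (2).

Let $H=M_1-e^{-2i\theta}PM_2$. Near $\zeta_j$ the function $aP$ is holomorphic and nonzero. Hence
$$aM_1=aH+e^{-2i\theta}aPM_2\qquad\text{and}\qquad \frac{M_2}a-\frac{e^{2i\theta}}{a^2P}\,aM_1=-\frac{e^{2i\theta}H}{aP}$$
are holomorphic there. So $\widetilde M$ corresponds to Problem III with
$$V=\mathbb I-\alpha^2e^{2i\theta}(a^2P)^{-1}E\sigma_+E^{-1}.$$
This jump tends to $\mathbb I$ exponentially as $x\to+\infty$, and Lemma 1 gives $\widetilde M^{(1)}\to i\sigma_1$. Finally,
$$\widetilde M^{(1)}_{12}=\alpha^2M^{(1)}_{12},\qquad \widetilde M^{(1)}_{11}=M^{(1)}_{11}-4i\sum_j n_j\operatorname{Im}\lambda(\zeta_j).$$
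Now (6) follows from (3) and Theorem 1(1). ∎

### 3.3 From the wave to the spectral data

Fix $t$ and write $\psi=\psi_R(\cdot,t)$. We make no a priori assumption on the growth of $\psi$.

We compare $\psi$ with a background of amplitude $A\ge0$ and real $C^1$ phase $\varphi(x)$. Let $p=\sqrt{k^2+A^2}\sim k$, which maps $\mathbb C^+\setminus(0,iA]$ conformally onto $\mathbb C^+$. For $\eta>0$ set
$$E_A=\mathbb I+\frac{iA}{k+p}\sigma_1,\qquad G=\{\operatorname{Im}p>\eta\},\qquad \kappa=\sup_G\|E_A\|\,\|E_A^{-1}\|,$$
$$b(x)=|\psi-Ae^{i\varphi}|+\tfrac12|\varphi_x| .$$
The number $\kappa$ is finite, since $|k+p|>A+c$ on $G$ for some $c>0$.

**Lemma 2.** *Suppose that*
$$3\kappa\,\limsup_{x\to+\infty}\int_x^\infty e^{-2\eta(y-x)}b(y)\,dy<1.\tag{7}$$
*Then there are $x_0\ge0$ and a nowhere vanishing solution $S(x;k)$ of $f_x=Xf$, holomorphic in $k\in G$, with*
$$|S(x;k)|\le2\sqrt2\,\exp\Big(-x\operatorname{Im}p+\sqrt2\,\kappa\int_{x_0}^xb\Big),\qquad x\ge x_0.\tag{8}$$
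*If $A=0$ and $\varphi=0$, the factor $3\kappa$ in (7) may be replaced by $2$.*

The proof is a contraction argument, given in Appendix B. The next lemma connects $S$ with the gas. We regard $\Phi$ as a function of $k$ through $z\in D$.

**Lemma 3.** *Under the hypothesis of Lemma 2, $\Phi_1$ is parallel to $S$ for all sufficiently large $\operatorname{Im}p$.*

*Proof.* Choose $h>\eta$ so large that the half-plane $\operatorname{Im}p\ge h$ is at positive distance from $k(K)\cup[0,i]$. For each $x$, the column $M_1$ is holomorphic and bounded there, and $\lambda-p$ is bounded.

Both $M_1e^{i\lambda x}$ and $S$ solve the trace-free system $f_x=Xf$. Thus
$$W(p)=\det(M_1e^{i\lambda x},S)$$
does not depend on $x$. Evaluating it at any $x\ge x_0$ and using (8) gives
$$|W(p)|\le C(x)e^{-2x\operatorname{Im}p},\qquad \operatorname{Im}p\ge h,$$
with $C(x)$ independent of $p$.

So $We^{-2ipx}$ is bounded in the half-plane. On the boundary line it is at most $C(x_0)e^{2(x-x_0)h}$. The Phragmén–Lindelöf principle yields
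$$|W(p)|\le C(x_0)e^{-2x_0h}\,e^{-2x(\operatorname{Im}p-h)} .$$
The constant no longer depends on $x$. Letting $x\to+\infty$ gives $W=0$. ∎

We measure the distance of $\psi$ from the unit background at $+\infty$ by
$$\delta(\psi)=\inf_\varphi\ \limsup_{y\to+\infty}\int_y^{y+1}\Big(|\psi-e^{i\varphi}|+\tfrac12|\varphi_x|\Big)dx,$$
and we put
$$\varepsilon(\eta)=\frac{\eta\,(1-e^{-2\eta})}{3\,(1+\sqrt{1+\eta^2})}.$$

**Proposition 2.** *Let $K$ be admissible. Starting from large $\operatorname{Im}z$, the datum $R$ continues meromorphically*

1. *to $\{z\in D:\operatorname{Im}\lambda>\eta\}$, if $\delta(\psi)<\varepsilon(\eta)$;*
2. *to $\{z\in D:\operatorname{Im}k>\eta\}$, if $\eta\ge1$ and $\limsup_{x\to+\infty}|\psi|<\eta$.*

*Proof.* In the first case take $A=1$, so that $p=\lambda$ and $E_A=E$. On $G$ we have $|z|>Z:=\eta+\sqrt{1+\eta^2}$, whence
$$\kappa\le\frac{Z+1}{Z-1}=\frac{1+\sqrt{1+\eta^2}}{\eta}.$$
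The integral in (7) is at most $(1-e^{-2\eta})^{-1}\sup_{y\ge x}\int_y^{y+1}b$. So (7) holds for a suitable $\varphi$. In the second case take $A=0$ and $\varphi=0$, and use the last sentence of Lemma 2.

In both cases we identify $G$ with a subdomain of $D$. The column $\Phi_2$ is holomorphic on all of $D$. By Lemma 3 and $\det\Phi\neq0$, the function $\det(\Phi_2,S)$ is not identically zero on $G$. Define
$$\widetilde R=R-\frac{\det(\Phi_1,S)}{\det(\Phi_2,S)}=-\frac{\det(\Phi_1-R\Phi_2,S)}{\det(\Phi_2,S)} .$$
By Problem II, $\Phi_1-R\Phi_2$ extends holomorphically across $K$. The second expression therefore shows that $\widetilde R$ is meromorphic on all of $G$. The first expression and Lemma 3 show that $\widetilde R=R$ for large $\operatorname{Im}p$. ∎

We also need to exclude a step between two constant backgrounds.

**Proposition 3.** *If $K\subset D$ and $\psi(x)\to c\in\mathbb C$ as $x\to+\infty$, then $|c|=1$.*

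*Proof.* Take $A=|c|$ and a constant $\varphi$ with $c=Ae^{i\varphi}$. Then $b\to0$, so (7) holds for every $\eta>0$.

For $k\in\mathbb C^+\setminus(0,iA]$, the solutions that decay at $+\infty$ form a line $\ell(k)$, because the Wronskian is constant. This line is spanned by $S$. By (8), its elements satisfy $\limsup x^{-1}\log|f|\le-\operatorname{Im}p$.

By Lemma 3 and the identity theorem, $\Phi_1\in\ell(k)$ along every path in $\mathbb C^+$ that starts at large $\operatorname{Im}k$ and avoids $k(K)$ and the slit $(0,i\max(1,A)]$. The set $k(K)$ is at positive distance from $\mathbb R\cup[0,i]$. So such paths can run along the real axis and up either side of the slit. They reach every point of $\mathbb C^+$ near $[0,i]$ that is off the slit.

Suppose $A<1$. Take $k_0\in(iA,i)$, with preimages $z_0$ and $-1/z_0$ on the unit circle. Approaching $k_0$ from the two sides shows that $\ell(k_0)$ contains both $\Phi_1(z_0)$ and $\Phi_1(-1/z_0)=-iz_0\Phi_2(z_0)$. This contradicts $\det\Phi(z_0)\ne0$.

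Suppose $A>1$. Take $k_0\in(i,iA)$ close to $i$, and a small closed disk centred at $k_0$. On this disk the functions
$$u_x(k)=x^{-1}\log|\Phi_1(k;x)|,\qquad x\ge1,$$
are subharmonic, and they are uniformly bounded above by Gronwall's inequality. At all but two points of the boundary circle, $\limsup_x u_x\le-\operatorname{Im}p<0$. The sub-mean value inequality and Fatou's lemma give $\limsup_x u_x(k_0)<0$.

At $k_0$, however, $X$ tends to a constant matrix with two distinct purely imaginary eigenvalues. In its eigenbasis, the logarithmic derivative of the norm of a nonzero solution is $O(|\psi-c|)$. Hence $u_x(k_0)\to0$, a contradiction. ∎

### 3.4 The shielding criterion

These propositions combine into our main result.

**Theorem 2.** *Let $R$ be a datum on an admissible set $K\subset D$, let $\eta_K=\min_K\operatorname{Im}\lambda$, and fix any $t_0\in\mathbb R$. The following are equivalent.*

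- **(a)** *The gas $\psi_R$ is shielded.*
- **(b)** *$R$ is rational.*
- **(c)** *$\psi_R(x,t_0)$ has a finite limit as $x\to+\infty$.*
- **(d)** *$\delta(\psi_R(\cdot,t_0))<\varepsilon(\eta_K)$.*

*If $\min_K\operatorname{Im}k>1$, they are also equivalent to*

- **(e)** *$\limsup_{x\to+\infty}|\psi_R(x,t_0)|<\min_K\operatorname{Im}k$.*

*When they hold, the breather eigenvalues are the poles of $R$, with their multiplicities. The limit at $+\infty$ and the mass are given by (6).*

*Proof.* (b)⇒(a). The poles of $R$ lie in $K$. The solution of Problem II for the set of poles also solves it for $K$.

(a)⇒(c) is Proposition 1.

(c)⇒(d). Proposition 3 gives $\delta=0$.

(d)⇒(b). By continuity of $\varepsilon$, there is $\eta<\eta_K$ with $\delta<\varepsilon(\eta)$. Proposition 2 gives a meromorphic $\widetilde R$ on the simply connected domain $G\supset K$. Since $K$ is compact with connected complement, $G\setminus K$ is connected, so $\widetilde R=R$ there. Thus $R$ extends meromorphically to the Riemann sphere and is rational.

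(a)⇒(e) follows from (6). The implication (e)⇒(b) is proved like (d)⇒(b), using the second part of Proposition 2.

Finally, suppose $\psi_R=\psi_P$. Theorem 1(3), applied on an admissible set containing $K$ and the poles of $P$, gives $P=R$. ∎

**Remark 1.** For $R=R_\mu$, Kronecker's theorem restates (b) as follows: the Hankel matrix $\big(\int w^{i+j}d\mu\big)_{i,j\ge0}$ has finite rank. This rank is the number of breathers.

**Remark 2.** We have $\delta(\psi)=0$ if $\psi-c\in L^s(\mathbb R_+)$ for some $|c|=1$ and $1\le s<\infty$. The same holds if $|\psi|^2-1$ and $\psi_x$ belong to $L^2(\mathbb R_+)$, since then $|\psi|\to1$ and we may take $\varphi=\arg\psi$. So an unshielded gas has infinite Ginzburg–Landau energy at every time. It also satisfies $\delta\ge\varepsilon(\eta_K)$, however small its density is.

**Remark 3.** No theta condition is imposed on the approximating spectra. The phase at $+\infty$ is determined by the poles of $R$ through (6), and it can take any value. The phases of the approximating $N$-breathers need not converge, because the limits $N\to\infty$ and $x\to+\infty$ do not commute.

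### 3.5 The gas of Akhmediev breathers

Now let $K$ be an admissible subset of the unit circle. Then $\lambda$ is real and injective on $K$, and we set
$$\widehat\mu(x)=\int e^{-2i\lambda(w)x}\,d\mu(w).$$
In [1, Remark 2], a gas with a density on an arc is expected to approach a travelling wave at one end. The next theorem shows that it does not.

**Theorem 3.** *Let $\mu$ be a complex measure on $K$, and fix $t$.*

1. *The function $\psi_\mu(\cdot,t)$ is bounded on $\mathbb R$.*
2. *As $x\to+\infty$, we have $\psi_\mu(x,t)\to1$ if and only if $\widehat\mu(x)\to0$. The same holds as $x\to-\infty$.*
3. *$R_\mu$ is rational if and only if $\mu$ has finite support.*

*In particular, for every integrable density on an arc, $\psi_\mu(x,t)\to1$ at both spatial infinities.*

*Proof.* The measures $\mu_{x,t}=e^{-2i\lambda x}e^{4i\lambda kt}\mu$ have total variation independent of $x$. Weak convergence of measures on $K$ implies uniform convergence of their Cauchy transforms on $\partial U$. Part 1 follows from (5) and weak compactness.

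Suppose $\widehat\mu(x)\to0$. The functions $e^{-2i\lambda s}$, $s\in\mathbb R$, span a dense subspace of $C(K)$ by the Stone–Weierstrass theorem. Hence $\mu_{x,t}\to0$ weakly, and (5) gives $\psi_\mu\to q[0]=1$.

Conversely, suppose $\psi_\mu(x,t)\to1$. Let $\nu$ be a weak limit of $\mu_{x_j,t}$ along a sequence $x_j$ tending to the same infinity. By (5),
$$\psi_\nu(s,0)=\lim_j\psi_\mu(x_j+s,t)=1\qquad\text{for all }s\in\mathbb R.$$
Theorem 1(3) gives $R_\nu=0$, so $\nu$ annihilates all polynomials. Polynomials are dense in $C(K)$, because they approximate $\bar w=1/w$ by Runge's theorem. So $\nu=0$. Thus $\mu_{x,t}\to0$ weakly, and testing against $e^{-4i\lambda kt}$ gives $\widehat\mu(x)\to0$.

If $R_\mu$ is rational with denominator $Q$, then $Q\mu$ annihilates all polynomials. So $Q\mu=0$ and $\mu$ has finite support. The converse is clear.

The last assertion follows from the Riemann–Lebesgue lemma. ∎

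A nonzero integrable density on an arc thus gives a localized gas with a non-rational datum. Hence the hypothesis $K\subset D$ in Theorem 2 cannot be dropped.

### 3.6 Examples

Let $\mathcal D$ be a finite union of smooth Jordan domains with disjoint closures in $D$, and let $K$ be its closure. Take $d\mu=\beta\,d^2w/\pi$, where $\beta=\bar\partial F$ and $F\in C^1(K)$.

**Corollary 1.** *The gas is shielded if and only if $F|_{\partial\mathcal D}$ is the boundary value of a meromorphic function in $\mathcal D$ with finitely many poles. In that case $R$ is the sum of its principal parts.*

*Proof.* Green's theorem gives
$$R(z)=\frac1{2\pi i}\oint_{\partial\mathcal D}\frac{F(w)\,dw}{z-w},\qquad z\notin K.$$
If $F$ has such an extension, the residue theorem computes $R$.

Conversely, the area integral $C(z)=\frac1\pi\iint_{\mathcal D}\beta\,d^2w/(z-w)$ is continuous on $\mathbb C$, and $F-C$ is holomorphic in $\mathcal D$. If $R$ is rational, then $R=C$ on $\partial\mathcal D$, and $R+(F-C)$ is the required extension. Theorem 2 completes the proof. ∎

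#### 3.6.1 Analytic densities

Let $\mathcal D$ be connected, and let $\beta$ be holomorphic and nonvanishing near $K$. Then we may take $F=\bar w\beta$, so shielding holds exactly when $\bar w|_{\partial\mathcal D}$ extends meromorphically.

Aharonov and Shapiro [15] proved that this property characterizes quadrature domains. They also proved that a bounded simply connected domain is a quadrature domain exactly when its Riemann map from the disk is rational. Therefore *the gas has a limit as $x\to+\infty$ if and only if the Riemann map of $\mathcal D$ is rational.*

For an ellipse with foci $f_1\neq f_2$ and $\beta=1$, the datum $R$ is a nonzero multiple of
$$z-\tfrac12(f_1+f_2)-\sqrt{(z-f_1)(z-f_2)}.$$
It has no meromorphic continuation to either focus. So the gas is not shielded. By Proposition 2, at every time
$$\limsup_{x\to+\infty}|\psi|\ge\max_j\operatorname{Im}k(f_j),$$
provided the right-hand side exceeds $1$.

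#### 3.6.2 Lemniscates

Consider the family of [1, 7],
$$\mathcal D=\{|(z-d_0)^m-d_1|<\rho\},\qquad\beta=n(\bar z-\bar d_0)^{n-1}r(z),$$
with $0<|d_1|\ne\rho$, and with $r$ holomorphic and nonvanishing near $K$. Then *the gas is shielded if and only if $m$ divides $n$.*

Indeed, $F=(\bar z-\bar d_0)^nr$, and on the boundary
$$(\bar z-\bar d_0)^m=L(z):=\bar d_1+\frac{\rho^2}{(z-d_0)^m-d_1}.$$
The function $L$ has $m$ simple poles $\zeta_1,\dots,\zeta_m$, all in $\mathcal D$.

If $m$ divides $n$, then $rL^{n/m}$ extends $F$. Conversely, any meromorphic extension $\widetilde F$ satisfies $\widetilde F^m=r^mL^n$, since the two sides agree on the boundary. Comparing the orders of the poles at $\zeta_1$ shows that $m$ divides $n$.

In the shielded case each $\zeta_j$ has multiplicity $n/m$. For $m=n$ we recover the norming constants
$$C_j=\frac{\rho^2r(\zeta_j)}{\prod_{l\ne j}(\zeta_j-\zeta_l)}$$
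of [1, Theorem 2], with no symmetry condition on $d_0$ and $d_1$.

#### 3.6.3 Prescribed breathers

Let $P$ be any rational datum with poles in $\mathcal D$. Take $F=\chi P$, where $\chi$ is smooth, vanishes near the poles and equals $1$ near $\partial\mathcal D$. Then $R=P$. So every combination of Kuznetsov–Ma and Tajiri–Watanabe breathers, of any orders, is a shielded gas with a smooth density on any such domain containing its eigenvalues.

## 4 Conclusions and Outlook

For gases with compact spectrum in $D$, shielding is equivalent to rationality of the Cauchy transform and to convergence of the wave as $x\to+\infty$. An explicit gap separates the shielded gases from all the others. On the unit circle, convergence to the background is governed instead by the decay of the Fourier transform of the spectral measure.

Several questions remain open. We have not determined the asymptotics of a general unshielded gas, and we do not claim that $\varepsilon(\eta)$ is optimal. Criterion (e) involves only the modulus of the wave, but it is proved only when $\operatorname{Im}k>1$ on $K$. We do not know whether $|\psi|\to1$ implies shielding for every $K\subset D$. Spectra containing the Peregrine point $z=i$ are not covered.

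## Appendix A. Proofs of Lemma 1 and Theorem 1

**Proof of Lemma 1.** We use Zhou's argument [16, Theorem 9.3], as in [1]. By the symmetry of $m$, the jump on $\Gamma^*$ is
$$m_{\rm in}=m_{\rm out}\,\sigma_2\overline{V(\bar k)}\sigma_2=m_{\rm out}\big(V(\bar k)^\dagger\big)^{-1}.$$
The jump is smooth with determinant one. So the associated singular integral operator on $L^2(\Gamma\cup\Gamma^*)$ is Fredholm of index zero.

An element of its kernel gives a function $\widehat m=O(1/k)$ with the same jumps. The product $\widehat m(k)\widehat m(\bar k)^\dagger$ has no jumps and vanishes at infinity, so it is zero. Hence $\widehat m=0$ on $\mathbb R$, and therefore everywhere. The operator is thus invertible.

Uniqueness gives the symmetry of $m$, and Liouville's theorem gives $\det m=1$. The operator depends Lipschitz continuously on $V$ in the supremum norm, so its inverse is locally Lipschitz. ∎

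**Proof of Theorem 1, parts 1 and 2.** Solve Problem III with (4). Continue $m_{\rm out}$ inside the contours, up to $k(K)$ and its conjugate, using the jump relations. Then $M=mE$ solves Problem II, and Lemma 1 gives uniqueness.

The jumps are analytic in $(x,t)$, so $m$ is real-analytic in $(x,t)$. Part 2 follows from the continuity of $q$.

For the Lax pair we use the standard dressing argument. Since $V=\Phi_0(\mathbb I-R\sigma_-)\Phi_0^{-1}$, we have $V_x=[X_0,V]$ and $V_t=[T_0,V]$. Consequently
$$(m_x+mX_0)m^{-1}\qquad\text{and}\qquad(m_t+mT_0)m^{-1}$$
have no jumps and are polynomials in $k$.

The first equals $ik\sigma_3+\Psi_0+i[m^{(1)},\sigma_3]$. By the symmetry of $m$, this is $X$ with $\psi=1-2im^{(1)}_{12}$. Thus
$$mX_0m^{-1}=X-m^{(1)}_x/k+O(k^{-2}).$$
Take the trace of the square at order $k^0$, and use $\operatorname{tr}m^{(1)}=0$. This gives $2\partial_xm^{(1)}_{11}=i(|\psi|^2-1)$. Together with the formula for $\psi$, it yields
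$$2m_x^{(1)}=i\sigma_3(\Psi_x+|\psi|^2-1).$$
Since $T_0=-2kX_0$, the second polynomial is $-2kX+2m^{(1)}_x=T$. Hence $\Phi=m\Phi_0$ solves the Lax pair, and $\psi$ solves (1).

**Proof of part 3.** Let $M$ and $M'$ correspond to $R$ and $R'$. The matrices $\Phi$ and $\Phi'$ solve the same equation in $x$. So for large $z$,
$$M^{-1}M'=e^{i\theta\sigma_3}Y(z)e^{-i\theta\sigma_3},$$
with $Y$ independent of $x$. The left side is holomorphic at $z=\infty$ for every $x$, whereas $e^{2i\lambda}$ has an essential singularity there. Comparing $x=0$ and $x=1$ shows that $Y$ is diagonal. Thus $M_1'=dM_1$ and $M_2=dM_2'$ for a scalar function $d(z)$.

Since $m$ is invertible and (2) holds, the first columns are holomorphic and nonzero outside $\{0\}\cup K\cup(-1/K^*)$. The second columns are holomorphic and nonzero outside $\{0\}\cup K^*\cup(-1/K)$. The four compact sets are disjoint and their union has connected complement. So $d$ extends holomorphically to $\mathbb C\setminus\{0\}$.

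By (2), $d\to1$ at $0$ and at infinity. Hence $d\equiv1$ and $M=M'$. Then $(R-R')M_2$ extends holomorphically across $K$. So $R-R'$ is entire and vanishes at infinity, and $R=R'$. ∎

## Appendix B. Proof of Lemma 2

We have $(ik\sigma_3+A\Psi_0)E_A=ipE_A\sigma_3$. The substitution $f=e^{i\varphi\sigma_3/2}E_Av$ therefore gives
$$v_x=(ip\sigma_3+B)v,\qquad B=E_A^{-1}\begin{pmatrix}-i\varphi_x/2&\psi e^{-i\varphi}-A\\A-\bar\psi e^{i\varphi}&i\varphi_x/2\end{pmatrix}E_A,$$
with $\|B\|\le\kappa b$. The ratio $\omega=v_2/v_1$ satisfies
$$\omega_x=-2ip\,\omega+\mathcal F(x,\omega),\qquad \mathcal F=(-\omega,\ 1)\,B\binom1\omega .$$
For $|\omega|\le1$ we have $|\mathcal F|\le2\kappa b$ and $|\partial_\omega\mathcal F|\le2\sqrt2\,\kappa b\le3\kappa b$. If $A=0$ and $\varphi=0$, then $\mathcal F=-\bar\psi-\psi\omega^2$, and both bounds can be taken equal to $2b$.

By (7), for large $x_0$ the map
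$$\omega\longmapsto-\int_x^\infty e^{2ip(y-x)}\mathcal F(y,\omega(y))\,dy$$
is a contraction of the closed unit ball of bounded continuous functions on $[x_0,\infty)$, uniformly in $k\in G$. Its fixed point solves the Riccati equation. It is holomorphic in $k$, being a uniform limit of holomorphic iterates.

Set
$$S=e^{i\varphi\sigma_3/2}E_A\binom1\omega\exp\Big(ipx+\int_{x_0}^x(B_{11}+B_{12}\omega)\,dy\Big),$$
and extend it to $x<x_0$ by the differential equation. This is a nowhere vanishing solution, holomorphic in $k$. The bounds $\|E_A\|\le2$ and $|B_{11}+B_{12}\omega|\le\sqrt2\,\kappa b$ give (8). ∎
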